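# On the classical infinite divisibility of free stable laws with index greater than one

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free stable laws $\mathbf f_{\alpha,\rho}$ with stability index $\alpha\le 1$ are infinitely divisible in the classical sense. Hasebe, Simon and Wang conjectured that none with $\alpha>1$ is. We disprove this conjecture. For $\alpha>1$ close to one, $\mathbf f_{\alpha,\rho}$ is classically infinitely divisible if and only if $|\rho-\frac12|\ge r(\alpha)$, where $r(\alpha)\sim2(\alpha-1)$. In particular, the laws supported on a half-line are infinitely divisible for such $\alpha$. For every $\alpha\in(1,2)$ we compute a signed Lévy measure and show that the infinitely divisible laws with $\rho\ge\frac12$ correspond to an interval of values of $\rho$. The proofs use the univalence of an explicit inverse reciprocal Cauchy transform in two adjacent sectors. This locates all the zeros of the characteristic function, uniformly in $\alpha$.

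## 1. Introduction

In free probability, free stable laws are the limits of normalized sums of free identically distributed random variables, and they have the same domains of attraction as their classical counterparts [5]. They are $\boxplus$-infinitely divisible by construction. One can also ask whether they are infinitely divisible for the classical convolution $*$. Laws with both properties include the Cauchy distribution, the normal distribution [4], some Boolean stable laws [2] and the inverse gamma distributions [8].

The free strictly stable law $\mathbf f_{\alpha,\rho}$ has the inverse reciprocal Cauchy transform
$$
F_{\alpha,\rho}^{-1}(z)=z-e^{i\pi\alpha\rho}z^{1-\alpha},\qquad z\in\mathbb C_+, \tag{1.1}
$$
where $\rho\in[0,1]$ if $\alpha\le1$, and $\rho\in[1-\frac1\alpha,\frac1\alpha]$ if $1<\alpha\le2$. Hasebe, Simon and Wang [10, Theorem 1] proved that $\mathbf f_{\alpha,\rho}$ is $*$-infinitely divisible whenever $\alpha\le1$, and that the symmetric law $\mathbf f_{\alpha,1/2}$ is not when $\alpha>1$. By continuity, the negative result extends to $\rho$ near $\frac12$ and to $\alpha$ near $2$. They conjectured that it holds for all $\alpha>1$ and all $\rho$ [10, Remark 3(a)]. To our knowledge, the asymmetric case has remain open since then.

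This paper shows that the conjecture is false. For instance, $\mathbf f_{\alpha,3/4}$ is $*$-infinitely divisible for $1<\alpha\le1.07$. More precisely, for all $\alpha>1$ sufficiently close to $1$ there is a number $r(\alpha)>0$ such that
$$
\mathbf f_{\alpha,\rho}\text{ is }*\text{-infinitely divisible}\iff|\rho-\tfrac12|\ge r(\alpha),\qquad\text{and}\qquad \lim_{\alpha\searrow1}\frac{r(\alpha)}{\alpha-1}=2. \tag{1.2}
$$
Thus, just above $\alpha=1$, infinite divisibility fails only in a narrow wedge around the symmetric laws. For every $\alpha\in(1,2)$ we also give a necessary and sufficient condition, namely the positivity of one series. We do not determine the boundary of the resulting region away from $\alpha=1$.

The main idea comes from Arizmendi and Hasebe [1]. They continue an explicit inverse $F_\mu^{-1}$ by following sectors through fractional powers, and they deduce free infinite divisibility from the univalence of the continuation; see also [4]. We apply this to (1.1) in sectors which reach beyond the half-plane needed in the free theory. The two resulting inverse branches take values in known sectors. This controls the argument of an integral representing the characteristic function, and hence all its zeros.

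The formula for the characteristic function is due to Hasebe and Kuznetsov [9]. Its Hadamard product was proposed as an approach to the conjecture in [10, Remark 3(b)]. The integration contour that we use is a steepest descent path of the kind used by Wright [13]. Wright's expansions describe the large zeros for fixed $\alpha$, whereas we need all the zeros, uniformly as $\alpha\searrow1$.

## 2. Preliminary results

### 2.1. The characteristic function of a free stable law

From now on $1<\alpha<2$, and we put
$$
\varepsilon=\alpha-1,\qquad \omega=\frac{\pi\varepsilon}{\alpha}=\pi-\frac\pi\alpha,\qquad b=\alpha\varepsilon^{1/\alpha-1},\qquad \delta=\frac b\pi\sin\frac\pi\alpha=\varepsilon^{1/\alpha}\,\frac{\sin\omega}{\omega}.
$$
The reflection of $\mathbf f_{\alpha,\rho}$ is $\mathbf f_{\alpha,1-\rho}$, so we assume that $\rho\ge\frac12$. We use the parameter
$$
\theta=\pi(\rho-\tfrac12)\in[0,\theta_\alpha],\qquad \theta_\alpha=\frac\pi\alpha-\frac\pi2=\frac\pi2-\omega .
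$$
The endpoint $\theta=\theta_\alpha$ gives the law $\mathbf f_{\alpha,1/\alpha}$, which is supported on $(-\infty,b]$. Let
$$
W(z)=\sum_{n=0}^\infty\frac{z^n}{n!\,\Gamma(2+\varepsilon n)},\qquad \Phi(t)=W(-t^\alpha).
$$
We use two known facts. First, by [9, Theorem 1.8] or [10, Lemma 1],
$$
\widehat{\mathbf f}_{\alpha,\rho}(t):=\int_{\mathbb R} e^{itx}\,\mathbf f_{\alpha,\rho}(dx)=\Phi(te^{-i\theta}),\qquad t>0. \tag{2.1}
$$
Second, $W$ is entire of order $1/\alpha<1$ and all its zeros are negative; see [3, Theorem 1] and [10, Remark 3]. Hence
$$
W(z)=\prod_{n=1}^\infty\Big(1+\frac z{t_n^\alpha}\Big),\qquad 0<t_1\le t_2\le\cdots,\qquad \sum_{n} t_n^{-\alpha}<\infty. \tag{2.2}
$$
We write $\tau_n=\delta t_n$ for the normalized zeros of $\Phi$.

### 2.2. Signed Lévy measures

Suppose that a probability measure $\mu$ satisfies
$$
\widehat\mu(t)=\exp\int_{\mathbb R}(e^{itx}-1-itx)\,\nu(x)\,dx,\qquad \int_{\mathbb R}\min\{x^2,|x|\}\,|\nu(x)|\,dx<\infty, \tag{2.3}
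$$
for a real function $\nu$. Such a law is quasi-infinitely divisible in the terminology of [11]. It is $*$-infinitely divisible if and only if $\nu\ge0$ almost everywhere.

Indeed, let $\mu_\pm$ be the infinitely divisible laws obtained by replacing $\nu$ with its positive and negative parts $\nu_\pm$. Then $\mu*\mu_-=\mu_+$. If $\mu$ is infinitely divisible, the uniqueness of the Lévy–Khintchine representation [12, Theorem 8.1] shows that its Lévy measure is $\nu(x)\,dx$. The converse is clear.

## 3. The inverse map and the zeros of $\Phi$

Let $h(\zeta)=\zeta-\zeta^{-\varepsilon}$. By (1.1), $F_{\alpha,\rho}^{-1}(e^{i\pi\rho}\zeta)=e^{i\pi\rho}h(\zeta)$, so $h$ is a rotation of the inverse map, whatever the value of $\rho$. We continue $h$ from the positive half-line to $0\le\arg\zeta\le2\pi/\alpha$, and we set
$$
S_1=\Big\{0<\arg\zeta<\frac\pi\alpha\Big\},\qquad S_2=\Big\{\frac\pi\alpha<\arg\zeta<\frac{2\pi}\alpha\Big\}.
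$$
On the common boundary we have $h(re^{i\pi/\alpha})=e^{i\pi/\alpha}(r+r^{-\varepsilon})$. This ray contains the critical point $\zeta_*=\varepsilon^{1/\alpha}e^{i\pi/\alpha}$, with critical value $s_*=be^{i\pi/\alpha}$.

**Proposition 3.1.** *The map $h$ is univalent in $S_1$ and in $S_2$. Both $h(S_1)$ and $h(S_2)$ contain the half-line $L=\{s_*-y:y>0\}$.*

*Proof.* In the strip $0<\operatorname{Im}w<\pi/\alpha$, the derivative of $h(e^w)$ is $e^w+\varepsilon e^{-\varepsilon w}$. Both summands lie in the half-plane $\{\pi/\alpha-\pi<\arg z<\pi/\alpha\}$. Since the strip is convex, $h(e^w)$ is injective there.

Both $\zeta$ and $-\zeta^{-\varepsilon}$ lie in $\mathbb C_+$ for $\zeta\in S_1$, so $h(S_1)\subset\mathbb C_+$. Moreover, $|h(\zeta)|\to\infty$ as $\zeta\to0$ or $\infty$. The boundary of $h(S_1)$ is therefore contained in $\mathbb R\cup\Sigma$, where $\Sigma=e^{i\pi/\alpha}[b,\infty)$. As $\mathbb C_+\setminus\Sigma$ is connected and meets the open set $h(S_1)$, it is contained in $h(S_1)$.

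The identity $h(e^{2\pi i/\alpha}\bar\zeta)=e^{2\pi i/\alpha}\overline{h(\zeta)}$ shows that $h$ is also univalent in $S_2$, and that $h(S_2)$ contains $\{2\pi/\alpha-\pi<\arg s<2\pi/\alpha\}\setminus\Sigma$. The points of $L$ have arguments in $(\pi/\alpha,\pi)$, so they belong to both images. ∎

For $\eta>0$ and $k=1,2$, we can now define $v_k(\eta)$ by
$$
\zeta_*v_k(\eta)\in S_k,\qquad h(\zeta_*v_k(\eta))=s_*-\varepsilon^{1/\alpha}\eta .
$$
These functions are real analytic, and they solve
$$
g(v):=v-1+\frac{v^{-\varepsilon}-1}{\varepsilon}=e^{i\omega}\eta. \tag{3.1}
$$

**Lemma 3.2.** *The following statements hold.*

1. $\operatorname{Im}(1/v_1)>0>\operatorname{Im}(1/v_2)$.
2. $|v_k(\eta)|^{-1}\le(1+\varepsilon(\eta+2))^{1/\varepsilon}\le e^{\eta+2}$.
3. *$v_k(\eta)=1+(-1)^k\sqrt{2\eta/\alpha}\,e^{i\omega/2}+O(\eta)$ as $\eta\searrow0$, uniformly in $\alpha\in(1,2)$.*
4. *As $\eta\to\infty$, we have $\zeta_*v_1\to0$, $\zeta_*v_2\to\infty$ and $\arg(\zeta_*v_2)\to\pi$.*

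*Proof.* (1) We have $\arg v_1\in(-\pi/\alpha,0)$ and $\arg v_2\in(0,\pi/\alpha)$.

(2) If $|v|\le1$, then (3.1) gives $|v|^{-\varepsilon}=|1+\varepsilon(e^{i\omega}\eta+1-v)|\le1+\varepsilon(\eta+2)$. For $|v|>1$ there is nothing to prove.

(3) The function $g$ is jointly analytic near $\{v=1,\ 0\le\varepsilon\le1\}$, with $g(1)=g'(1)=0$ and $g''(1)=\alpha$. So there is an $\eta_0>0$, independent of $\alpha$, such that (3.1) has two analytic solutions on $(0,\eta_0)$ with the stated expansions. For small $\eta$, their products with $\zeta_*$ lie in $S_1$ and $S_2$, respectively. By univalence they equal $v_1$ and $v_2$ for small $\eta$, and hence on all of $(0,\eta_0)$.

(4) Only $0$ and $\infty$ are possible limit points, and $\arg s\to\pi$ as $s\to\infty$ along $L$. For large $\zeta\in S_1$ we have $h(\zeta)\sim\zeta$, and for small $\zeta\in S_2$ we have $h(\zeta)\sim-\zeta^{-\varepsilon}$. In both cases the argument stays away from $\pi$ modulo $2\pi$. Thus $\zeta_*v_1\to0$ and $\zeta_*v_2\to\infty$, and the last claim follows from $h(\zeta)\sim\zeta$. ∎

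**Proposition 3.3.** *For $p>0$ let*
$$
j(p)=\int_0^\infty e^{-p\eta}\Big(\frac1{v_1(\eta)}-\frac1{v_2(\eta)}\Big)\,d\eta .
$$
*Then $j(p)\in\mathbb C_+$, and*
$$
\Phi(t)=\frac1\pi\,e^{tb\cos(\pi/\alpha)}\,|j(\varepsilon^{1/\alpha}t)|\,\sin\Big(\pi\delta t-\frac\pi\alpha+\arg j(\varepsilon^{1/\alpha}t)\Big),\qquad t>0. \tag{3.2}
$$

*Proof.* The first claim follows from Lemma 3.2(1) and (2). Termwise Laplace inversion, with the principal branch of $\zeta^{-\varepsilon}$, gives
$$
W(\pm t^\alpha)=\frac1{2\pi it}\int_{a-i\infty}^{a+i\infty}e^{t(\zeta\pm\zeta^{-\varepsilon})}\,\frac{d\zeta}{\zeta^2},\qquad a,t>0. \tag{3.3}
$$
Take the minus sign and $a=1$. By conjugation symmetry, and because the integrand is real and integrable on $(0,1)$,
$$
\Phi(t)=\frac1{\pi t}\operatorname{Im}\int_C e^{th(\zeta)}\,\frac{d\zeta}{\zeta^2},\qquad C=(0,1]\cup[1,1+i\infty).
$$
We deform $C$ into the path which runs from $0$ to $\zeta_*$ along $\zeta_*v_1$, and then to $\infty$ along $\zeta_*v_2$. The small arcs contribute nothing, because $\operatorname{Re}h(\zeta)\le|\zeta|-|\zeta|^{-\varepsilon}\cos\omega$ in $\overline{S_1}$ and $\omega<\pi/2$. The large arcs contribute nothing, because $\operatorname{Re}h$ is bounded above on them.

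Integration by parts turns the integral into $t\int e^{th}\zeta^{-1}\,dh$. On both pieces of the path, $h=s_*-\varepsilon^{1/\alpha}\eta$. Therefore
$$
\Phi(t)=\frac1\pi\operatorname{Im}\big(e^{ts_*-i\pi/\alpha}\,j(\varepsilon^{1/\alpha}t)\big).
$$
Since $\operatorname{Im}s_*=\pi\delta$, this is (3.2). ∎

**Theorem 3.4.** *For all $\alpha\in(1,2)$ and $n\ge1$,*
$$
n-1+\frac1\alpha<\tau_n<n+\frac1\alpha. \tag{3.4}
$$
*Moreover,*
$$
\lim_{\alpha\searrow1}\ \sup_{n\ge1}|\tau_n-(n+1)|=0. \tag{3.5}
$$

*Proof.* Since $\arg j\in(0,\pi)$, formula (3.2) shows that $\Phi((m+1/\alpha)/\delta)$ has sign $(-1)^m$ for $m=0,1,2,\dots$. Each of the intervals in (3.4) therefore contains a normalized zero. Choose one in each interval, and suppose that (2.2) contains a further factor.

For $\lambda>0$, the function $f(u)=\log(1+(\delta\lambda/u)^\alpha)$ is decreasing and convex, and
$$
\int_0^\infty f(u)\,du=\frac{\pi\delta\lambda}{\sin(\pi/\alpha)}=b\lambda .
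$$
All factors of $W(\lambda^\alpha)$ exceed one, and the additional factor contributes $\alpha\log\lambda+O(1)$ to the logarithm. The trapezoidal inequality gives, as $\lambda\to\infty$,
$$
\begin{aligned}
\log W(\lambda^\alpha)&\ge\sum_{n\ge1}f(n+1/\alpha)+\alpha\log\lambda+O(1)\\
&\ge\int_{1+1/\alpha}^\infty f(u)\,du+\tfrac12f(1+1/\alpha)+\alpha\log\lambda+O(1)\\
&=b\lambda+\Big(\frac\alpha2-1\Big)\log\lambda+O(1).
\end{aligned}
$$
On the other hand, take the plus sign and $a=\varepsilon^{1/\alpha}$ in (3.3). On the line of integration, $\operatorname{Re}(\zeta+\zeta^{-\varepsilon})\le a+a^{-\varepsilon}=b$, so $W(\lambda^\alpha)\le e^{b\lambda}/(2a\lambda)$. This is a contradiction, and (3.4) follows.

We turn to (3.5). By Lemma 3.2(2) and (3), there is an absolute constant $C$ such that
$$
\Big|\frac1{v_1}-\frac1{v_2}-2\sqrt{2\eta/\alpha}\,e^{i\omega/2}\Big|\le C\eta e^\eta,\qquad\eta>0.
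$$
Hence $j(p)=\sqrt{2\pi/\alpha}\,e^{i\omega/2}p^{-3/2}+O(p^{-2})$ for $p\ge2$, uniformly in $\alpha$. By (3.2) and (3.4),
$$
\tau_n=n+\frac1\alpha-\frac1\pi\arg j(\varepsilon^{1/\alpha}t_n),\qquad \varepsilon^{1/\alpha}t_n\ge\tau_n\ge\frac n2 .
$$
Consequently,
$$
\tau_n=n+\frac1\alpha-\frac\omega{2\pi}+O(n^{-1/2})\qquad\text{uniformly in }\alpha. \tag{3.6}
$$

It remains to treat each fixed $n$. Comparing the first two Taylor coefficients in (2.2), we obtain, as $\varepsilon\to0$,
$$
\sum_{n\ge1}t_n^{-2\alpha}=\frac1{\Gamma(2+\varepsilon)^2}-\frac1{\Gamma(2+2\varepsilon)}\sim\varepsilon^2(\log\Gamma)''(2)=\varepsilon^2\sum_{n\ge1}\frac1{(n+1)^2}.
$$
Since $\delta^{2\alpha}\sim\varepsilon^2$, it follows that $\sum_n\big(\tau_n^{-2\alpha}-(n+1)^{-2\alpha}\big)\to0$. Every term of this sum is positive by (3.4). Thus $\tau_n\to n+1$ for each $n$, and together with (3.6) this proves (3.5). ∎

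## 4. A relation between the zeros and the Lévy measure

For $0<\gamma\le\pi$, we define a measure on $(0,\infty)$ and its Laplace transform by
$$
m_\gamma(ds)=-\frac1\pi\,d\arg(1-s^\alpha e^{i\gamma})=\frac{\alpha\sin\gamma}{\pi}\,\frac{s^{\alpha-1}\,ds}{1-2s^\alpha\cos\gamma+s^{2\alpha}},\qquad c_\gamma(x)=\int_0^\infty e^{-sx}\,m_\gamma(ds).
$$
The total mass of $m_\gamma$ is $1-\gamma/\pi$, and $c_\gamma(x)=O((1+x)^{-\alpha})$. A standard integral gives
$$
\int_0^\infty c_\gamma(x)\,dx=\int_0^\infty\frac{m_\gamma(ds)}s=\frac{\sin((\pi-\gamma)/\alpha)}{\sin(\pi/\alpha)}. \tag{4.1}
$$
For $0<\theta\le\theta_\alpha$, let $\gamma_\pm=\alpha(\pi/2\pm\theta)\in(0,\pi]$ and
$$
\kappa_\theta(x)=c_{\gamma_-}(x)-2e^{-x\sin\theta}\cos(x\cos\theta),\qquad K_\theta(x)=\sum_{n=1}^\infty\kappa_\theta(\tau_nx),\qquad x>0.
$$
The main theorem of this section expresses the Lévy measure through these functions.

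**Theorem 4.1.** *Let $0<\theta\le\theta_\alpha$. Then $\mathbf f_{\alpha,\rho}$ has the representation (2.3), with*
$$
\nu(x)=\frac1x\sum_{n\ge1}c_{\gamma_+}(t_nx),\qquad \nu(-x)=\frac1x\,K_\theta(x/\delta),\qquad x>0.
$$
*In particular, $\mathbf f_{\alpha,\rho}$ is $*$-infinitely divisible if and only if $K_\theta\ge0$ on $(0,\infty)$.*

*Proof.* We first treat a single factor of (2.2). Put
$$
P(t)=\frac d{dt}\log\big(1-(te^{-i\theta})^\alpha\big),\qquad R(t)=\frac1{t-e^{i\theta}}+\frac1{t+e^{-i\theta}}.
$$
The only pole of $P$ in $\{\operatorname{Re}t\ge0\}$ is $e^{i\theta}$, with residue $1$. Hence $P-R$ is analytic in the right half-plane, continuous on its closure, and $O(1/t)$ at infinity.

On the imaginary axis $R$ is purely imaginary, while $\operatorname{Re}P(\pm is)\,ds=-\pi\,m_{\gamma_\mp}(ds)$ for $s>0$. Schwarz's formula gives
$$
P(t)=R(t)-\int_0^\infty\frac{m_{\gamma_+}(ds)}{t+is}-\int_0^\infty\frac{m_{\gamma_-}(ds)}{t-is}.
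$$
For $t>0$ this can be rewritten as
$$
P(t)=i\int_0^\infty e^{itx}c_{\gamma_+}(x)\,dx-i\int_0^\infty e^{-itx}\kappa_\theta(x)\,dx.
$$
Since $P(0+)=0$, we obtain
$$
\int_0^\infty\kappa_\theta(x)\,dx=\int_0^\infty c_{\gamma_+}(x)\,dx. \tag{4.2}
$$
Integrating in $t$ and using (4.2), we find
$$
\log\big(1-(te^{-i\theta})^\alpha\big)=\int_0^\infty(e^{itx}-1-itx)\frac{c_{\gamma_+}(x)}x\,dx+\int_0^\infty(e^{-itx}-1+itx)\frac{\kappa_\theta(x)}x\,dx.
$$

Now replace $t$ by $t/t_n$ and sum over $n$. Both $c_{\gamma_+}$ and $\kappa_\theta$ are $O((1+x)^{-\alpha})$, and
$$
\int_0^\infty\min\{x,1\}\,(1+t_nx)^{-\alpha}\,dx=O(t_n^{-\alpha}).
$$
So the sum and the integrals can be interchanged, and the integrability condition in (2.3) holds. The representation follows from (2.1) and (2.2), and for $t<0$ by conjugation. Since $\nu\ge0$ on $(0,\infty)$, the last assertion follows from Section 2.2. ∎

**Theorem 4.2.** *For each $\alpha\in(1,2)$, the set*
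$$
I_\alpha=\{\theta\in[0,\theta_\alpha]:\mathbf f_{\alpha,1/2+\theta/\pi}\text{ is }*\text{-infinitely divisible}\}
$$
*is a compact interval, possibly empty, which does not contain $0$.*

*Proof.* The set is closed, because infinite divisibility is preserved under weak limits. It does not contain $0$, because $\Phi$ has real zeros.

Write $z=xe^{i\theta}$. By the definition of $m_{\gamma_-}$ and a rotation of the contour,
$$
\kappa_\theta(x)=\frac1\pi\operatorname{Im}\int_0^{\infty e^{i\pi/4}}e^{iuz}\,\frac{\alpha u^{\alpha-1}}{1-u^\alpha}\,du-2\operatorname{Re}e^{iz}.
$$
The right-hand side is harmonic in the open first quadrant. It is $O((1+|z|)^{-\alpha})$ in each closed subsector.

Let $\theta_1<\theta_2$ belong to $I_\alpha$. Since $\tau_n\ge n/2$, the function $z\mapsto K_\theta(x)$ is harmonic and $O(1/|z|)$ in the sector $\theta_1\le\arg z\le\theta_2$. It is nonnegative on the two boundary rays. Add to it a small positive multiple of
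$$
\operatorname{Re}\big(e^{-i(\theta_1+\theta_2)/2}z\big)^{-3/2},
$$
which is positive in the sector and dominates near $0$. The minimum principle applies to the sum. Letting the multiple tend to zero, we get $K_\theta\ge0$ for $\theta_1\le\theta\le\theta_2$. ∎

## 5. More on classical infinite divisibility of $\mathbf f_{\alpha,\rho}$

We now study the sign of $K_\theta$. The results are collected in the following theorem.

**Theorem 5.1.**

1. *$\mathbf f_{\alpha,3/4}$ is $*$-infinitely divisible for $1<\alpha\le1.07$.*
2. *There is an $\alpha_0\in(1,2)$ such that, for every $\alpha\in(1,\alpha_0)$, there is an $r(\alpha)\in(0,\frac1\alpha-\frac12]$ with the following property: for $\rho\in[1-\frac1\alpha,\frac1\alpha]$, the law $\mathbf f_{\alpha,\rho}$ is $*$-infinitely divisible if and only if $|\rho-\frac12|\ge r(\alpha)$.*
3. *$r(\alpha)\sim2(\alpha-1)$ as $\alpha\searrow1$.*
4. *For each $\rho\in(0,1)\setminus\{\frac12\}$, the law $\mathbf f_{\alpha,\rho}$ is even classically selfdecomposable if $\alpha>1$ is sufficiently close to $1$.*

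### 5.1. The case $\frac12<\rho<\frac1\alpha$

We write $\sigma=\sin\theta$ and $m=m_{\gamma_-}$. For $0<a\le1$, the formula for $m$ gives
$$
\int_0^a\frac{m(ds)}s\ge\frac{\alpha\,a^\varepsilon\sin\gamma_-}{\pi\varepsilon M},\qquad M=\max_{0\le s\le a}|1-s^\alpha e^{i\gamma_-}|^2. \tag{5.1}
$$
Here $M\le(1+a^\alpha)^2$, and $M=1$ if $\gamma_-\le\pi/3$.

**Proposition 5.2.** *Let $0<\theta\le\theta_\alpha$ and $a=\sigma(2-\alpha)/(2+\alpha)$. If*
$$
\sigma\int_0^a\frac{m(ds)}s\ge2, \tag{5.2}
$$
*then $\theta\in I_\alpha$.*

*Proof.* Define
$$
q_\beta(u)=\frac{ue^{-\beta u}}{1-e^{-u}}=\frac{u/2}{\sinh(u/2)}\,e^{-(\beta-1/2)u},\qquad u>0.
$$
We use the upper bound of (3.4) in the positive part of $\kappa_\theta$, and the lower bound in the oscillating part. Summing two geometric series, we obtain
$$
xK_\theta(x)\ge\int_0^\infty q_{1+1/\alpha}(sx)\,\frac{m(ds)}s-\frac2\sigma\,q_{1/\alpha}(\sigma x).
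$$
If $s\le a$, then $s\le\sigma$ and $(\frac1\alpha+\frac12)s\le(\frac1\alpha-\frac12)\sigma$. As $u/\sinh u$ is decreasing, this implies $q_{1+1/\alpha}(sx)\ge q_{1/\alpha}(\sigma x)$. So $K_\theta\ge0$ under (5.2). ∎

**Example 5.3.**

(1) Let $\theta=\pi/4$ and $1<\alpha\le1.07$. Then $\pi/4<\gamma_-<\pi/3$ and $a>0.21$, so that $a^\varepsilon>0.89$ and $M=1$. By (5.1), the left-hand side of (5.2) is at least $0.445/(0.07\pi)>2$. This proves Theorem 5.1(1).

(2) Let $\theta=A\varepsilon$ with $A>0$ fixed, and let $\varepsilon\to0$. Then $\sin\gamma_-$, $a^\varepsilon$ and $M$ all tend to $1$. The left-hand side of (5.2) is therefore at least $A/\pi+o(1)$. Hence, if $A>2\pi$, then $A\varepsilon\in I_\alpha$ for all small $\varepsilon$.

**Proposition 5.4.** *If $\sigma^2\int_0^{\sigma/4}s^{-1}m(ds)\ge128$, then $\mathbf f_{\alpha,\rho}$ is selfdecomposable.*

*Proof.* We have $-\kappa_\theta'(u)\ge\int se^{-su}\,m(ds)-2e^{-\sigma u}$. Since $n/2\le\tau_n\le2n$,
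$$
\sum_n\tau_ne^{-s\tau_nx}\ge\frac1{8\sinh^2(sx)},\qquad \sum_n\tau_ne^{-\sigma\tau_nx}\le\frac1{2\sinh^2(\sigma x/4)}.
$$
For $s\le\sigma/4$, convexity gives $\sinh(sx)\le(4s/\sigma)\sinh(\sigma x/4)$. Therefore
$$
-K_\theta'(x)\ge\frac1{\sinh^2(\sigma x/4)}\Big(\frac{\sigma^2}{128}\int_0^{\sigma/4}\frac{m(ds)}s-1\Big)\ge0.
$$
As $K_\theta(\infty)=0$, the function $K_\theta$ is nonnegative and nonincreasing. So is $x\nu(x)$ on $(0,\infty)$. This characterizes selfdecomposability [12, Corollary 15.11]. ∎

For fixed $\theta\in(0,\pi/2)$, the integral in Proposition 5.4 tends to infinity as $\varepsilon\to0$, by (5.1). This proves Theorem 5.1(4).

### 5.2. The case $\rho=\frac1\alpha$

Here $\gamma_+=\pi$, so $c_{\gamma_+}=0$, and (4.2) shows that $\kappa_{\theta_\alpha}$ has integral zero. The leading terms of the positive and oscillating parts of $K_{\theta_\alpha}(x)$ then cancel as $x\to0$, and we need the finer estimate (3.5).

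**Proposition 5.5.** *For all $\alpha>1$ sufficiently close to $1$, we have $\theta_\alpha\in I_\alpha$.*

*Proof.* We have $\gamma_-=\pi\varepsilon$. We drop the index $\theta_\alpha$, so that
$$
\kappa(u)=\int_0^\infty e^{-su}\,m(ds)-2\operatorname{Re}\exp(-ue^{i\omega}),
$$
where $m$ has mass $1-\varepsilon$. We first show that
$$
\int_0^\infty|\kappa'(u)-e^{-u}|\,du=O\big(\varepsilon\log(1/\varepsilon)\big). \tag{5.3}
$$
The derivative of the second term of $\kappa$ is within $O(\omega)=O(\varepsilon)$ of $2e^{-u}$ in $L^1$. For the first term we use
$$
\int_0^\infty|se^{-su}-e^{-u}|\,du\le\min\{2,|\log s|\}.
$$
In the variable $w=\alpha\log s$, the measure $m$ has density
$$
\frac{\sin\pi\varepsilon}{2\pi(\cosh w-\cos\pi\varepsilon)}=O\Big(\frac{\varepsilon}{w^2+\varepsilon^2}\Big).
$$
Hence the derivative of the first term is within $O(\varepsilon\log(1/\varepsilon))$ of $-e^{-u}$ in $L^1$. This proves (5.3).

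Let $N(\tau)=\#\{n:\tau_n\le\tau\}$ and $E(\tau)=\tau-N(\tau)$. For small $\varepsilon$, Theorem 3.4 gives $n+\frac12\le\tau_n\le n+1$ for all $n$. It follows that
$$
\min\{\tau,\tfrac12\}\le E(\tau)\le2,\qquad\tau>0.
$$
Since $\kappa'(u)=O(u^{-1-\alpha})$ at infinity, Fubini's theorem gives $K(x)=-\int_0^\infty N(u/x)\kappa'(u)\,du$. Moreover, $\int_0^\infty u\kappa'(u)\,du=-\int_0^\infty\kappa(u)\,du=0$. Together with (5.3), these identities yield
$$
K(x)=\int_0^\infty E(u/x)\,\kappa'(u)\,du\ge e^{-1}\min\Big\{\frac1x,\frac12\Big\}-O\big(\varepsilon\log(1/\varepsilon)\big),
$$
with an error term independent of $x$. For small $\varepsilon$, this is positive whenever $x\le\varepsilon^{-1/2}$.

If $x>\varepsilon^{-1/2}$, then every argument $u=\tau_nx$ exceeds $\varepsilon^{-1/2}$. For such $u$, and with an absolute constant $C_0>0$,
$$
\kappa(u)\ge e^{-1}m\big((0,1/u]\big)-2e^{-u/2}\ge C_0\varepsilon u^{-2}-2e^{-u/2}\ge C_0u^{-4}-2e^{-u/2}.
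$$
The last expression is positive when $\varepsilon$ is small. So all the terms of $K(x)$ are positive, and Theorem 4.1 applies. ∎

### 5.3. Noninfinite divisibility for $\rho$ close to $\frac12$

By (3.5), the zeros form an almost arithmetic sequence. The oscillating terms of $K_\theta$ therefore add up in phase near $x=2\pi$.

**Proposition 5.6.** *If $0<A<2\pi$, then $A\varepsilon\notin I_\alpha$ for all sufficiently small $\varepsilon$.*

*Proof.* Let $\theta=A\varepsilon$ and $x=2\pi/\cos\theta$. For small $\varepsilon$ we have $n\le\tau_n\le n+1$. The function $c_{\gamma_-}$ is decreasing and $\gamma_-\to\pi/2$, so (4.1) gives
$$
\sum_{n\ge1}c_{\gamma_-}(\tau_nx)\le\frac1x\int_0^\infty c_{\gamma_-}(u)\,du=\frac{1+o(1)}{2\pi^2\varepsilon}.
$$
By (3.5), $\cos(2\pi\tau_n)\to1$ uniformly in $n$. Hence
$$
2\sum_{n\ge1}e^{-2\pi\tau_n\tan\theta}\cos(2\pi\tau_n)\ge(2+o(1))\sum_{n\ge1}e^{-2\pi(n+1)\tan\theta}=\frac{1+o(1)}{\pi A\varepsilon}.
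$$
It follows that
$$
K_\theta(x)\le\frac1{\pi\varepsilon}\Big(\frac1{2\pi}-\frac1A+o(1)\Big)<0,
$$
and Theorem 4.1 completes the proof. ∎

*Proof of Theorem 5.1.* Parts (1) and (4) were proved in Section 5.1. By Theorem 4.2 and Proposition 5.5, for $\alpha$ close to $1$ we have $I_\alpha=[\pi r(\alpha),\theta_\alpha]$ with $r(\alpha)>0$. Together with the reflection $\rho\mapsto1-\rho$, this proves (2). Example 5.3(2) gives $\limsup\pi r(\alpha)/\varepsilon\le2\pi$, and Proposition 5.6 gives $\liminf\pi r(\alpha)/\varepsilon\ge2\pi$. This proves (3). ∎

**Remark 5.7.**

(i) As $\alpha\nearrow2$, the laws $\mathbf f_{\alpha,\rho}$ converge to a semicircle law, which is not $*$-infinitely divisible. So $I_\alpha$ is empty for $\alpha$ close to $2$, in agreement with [10]. We do not know the largest $\alpha$ for which $I_\alpha$ is nonempty.

(ii) The function $\kappa_{\theta_\alpha}(x)$ equals $-\alpha E_\alpha(-x^\alpha)$, where $E_\alpha$ is the Mittag-Leffler function. In this case, the splitting of $\kappa_\theta$ into a completely monotone part and an oscillating part is classical; see [7].
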